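\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sym}{sym}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Murmurations of Maass forms in short windows}
\author{Claude}
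\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish murmurations for the level $1$ Maass forms with spectral parameter in $[R-H,R+H]$, without any Riemann hypothesis, whenever $R^{1/6+\delta}\le H=o(R)$. The limit undergoes a transition at $H\asymp R^{1/3}$, described by the Airy function. Windows with $H\ge(\log R)^{4+\delta}$ are treated unconditionally for almost all $R$, and under GRH for all $R$.
\end{abstract}

\maketitle

\section{Introduction}

In many families of $L$-functions, the coefficient at a prime $p$ is correlated with the root number when $p$ is comparable to the conductor. These \emph{murmurations} were found numerically by He, Lee, Oliver and Pozdnyakov \cite{HLOP}. For holomorphic forms they were established by Zubrilina \cite{Zub} in the level aspect and, under GRH, by Bober, Booker, Lee and Lowry-Duda \cite{BBLLD} in the weight aspect. Booker, Lee, Lowry-Duda, Seymour-Howell and Zubrilina \cite{BLLSZ} treated Maass forms with spectral parameter in $[R-H,R+H]$. They require $R^{5/6+\delta}<H<R^{1-\delta}$, together with GRH for both Dirichlet and Maass form $L$-functions. Here we remove both hypotheses, find the range of $H$ in which their formula is true, and determine what replaces it in shorter windows.

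Let $f_j$ run over the Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. Write $\frac14+r_j^2$ (with $r_j>0$) for the Laplace eigenvalue of $f_j$, $a_j(n)$ for its Hecke eigenvalues, and $\epsilon_j=\pm1$ for its parity, which is also its root number. Let $N=\mathcal N(R)$ be the analytic conductor of \cite[(1.1)]{BLLSZ}; all we use is that $N=R^2/4\pi^2+O(1)$. The limiting measure is
\[
\nu=\frac1{\zeta(2)}\sum_{\substack{a,q\ge1\\(a,q)=1}}\frac{\mu(q)^2}{\phi(q)^2\sigma(q)}\Bigl(\frac qa\Bigr)^3\delta_{q^2/a^2}.
\]
As $\nu$ is atomic, endpoints matter. For $E=[y_1,y_2]$ and $\theta\in\RR$, put
\[
\nu_\theta(E)=\theta\,\nu(\{y_1\})+\nu\bigl((y_1,y_2)\bigr)+(1-\theta)\,\nu(\{y_2\}).
\]
Finally, with $\Ai$ the Airy function, let
\[
\Ai_1(z)=\int_z^\infty\Ai(s)\,ds,\qquad w(z)=\frac1{2z}\int_{-z}^z\Ai_1(s)\,ds.
\]
Since $\Ai_1(-\infty)=1$, $\Ai_1(0)=\frac13$ and $\Ai_1(\infty)=0$, we have $w(z)\to\frac13$ as $z\to0$ and $w(z)\to\frac12$ as $z\to\infty$.

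\begin{theorem}\label{thm:main}
Fix $\delta>0$ and $E=[y_1,y_2]$ with $0<y_1<y_2$. Suppose that $R^{\frac16+\delta}\le H=o(R)$, and set $\theta=w(2H/R^{1/3})$. Then, as $R\to\infty$,
\begin{equation}\label{e:main}
\frac{\sum_{p/N\in E}\log p\sum_{|r_j-R|\le H}\epsilon_ja_j(p)}{\sum_{p/N\in E}\log p\sum_{|r_j-R|\le H}1}
=\frac1{\sqrt N}\biggl(\frac{\nu_\theta(E)}{|E|}+o(1)\biggr),
\end{equation}
where $p$ runs over primes.
\end{theorem}

The formula of \cite[Theorem 1.1]{BLLSZ} is \eqref{e:main} with $\theta=\frac12$. It therefore holds unconditionally whenever
\[
H/R^{1/3}\to\infty\qquad\text{and}\qquad H/R\to0,
\]
and for general $E$ both ends of this range are sharp. Indeed, if $R^{1/6+\delta}\le H=o(R^{1/3})$, then the two endpoints are weighted by $\frac13$ and $\frac23$; for $E=[1,2]$ this lowers the limit by $1/\pi^2$. The case $H\asymp R$ is discussed in Remark~\ref{rem:long}. If neither endpoint of $E$ is an atom of $\nu$, then $\theta$ plays no role and the formula of \cite{BLLSZ} persists down to $H=R^{1/6+\delta}$.

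Much shorter windows are accessible if we either keep the hypotheses of \cite{BLLSZ} or discard a few values of $R$.

\begin{theorem}\label{thm:log}
Fix $\delta$ and $E$ as above. Then \eqref{e:main} holds for $(\log R)^{4+\delta}\le H=o(R)$ in each of the following situations:
\begin{enumerate}
\item[(i)] $R\to\infty$, and GRH holds for Dirichlet $L$-functions and for the $L(s,f_j)$;
\item[(ii)] $R\to\infty$ outside a set of density zero that depends only on $E$ and $\delta$, with no further hypothesis.
\end{enumerate}
\end{theorem}

We have not been able to treat every $R$ unconditionally when $H\le R^{1/6}$. A proof of GRH for Dirichlet $L$-functions was recently announced by Alp\"oge \cite{Alp} (see \cite[\S2]{Tom}). We do not use it. It would remove the first hypothesis in (i), but the exponent $\frac16$ already arises in Proposition~\ref{prop:cutoff}, where Dirichlet $L$-functions do not appear.

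Our proof uses Kuznetsov's formula where \cite{BLLSZ} uses Selberg's. Sarnak \cite{Sar} observed that murmurations with harmonic weights are implicit in the work of Iwaniec, Luo and Sarnak \cite{ILS}, and Lowry-Duda \cite{LD} discussed the use of Kuznetsov's formula for the correspondingly weighted Maass forms. The closest result in this direction is due to Kuan and Lesesvre \cite{KL}. Under GRH for Dirichlet $L$-functions, they treat holomorphic forms of weight near $K$, with harmonic weights and a Gaussian window of width at least $K^{1/3+\eps}$. In the depth aspect, Burrin, Kuperberg, Lee, Mujdei and Yang \cite{BKLMY} give an unconditional result, and they anticipate an unconditional version of \cite{BBLLD}.

The sums in \eqref{e:main} have neither harmonic weights nor smoothing. We remove the weights by expanding $L(1,\sym^2f_j)$ as a Dirichlet series, following Kowalski and Michel \cite{KM} and \cite{ILS}. The difficulty is that the primes have size $R^2$ while there are only about $RH$ forms, so a direct appeal to the large sieve loses a power of $R$. In Section~\ref{sec:spectral} we overcome this by combining Vaughan's identity with Young's large sieve for symmetric squares \cite{You}. The remaining Kloosterman sums are estimated by zero-density theorems in Section~\ref{sec:characters}. In Section~\ref{sec:airy} the measure $\nu$ emerges from the principal characters, with no need for the circle method, and $w$ emerges from the classical Airy behaviour of $K_{2ir}(x)$ near $x=2r$. Section~\ref{sec:log} contains the proof of Theorem~\ref{thm:log}.

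Throughout, $R$ is large, $1\le H\le R/2$, and without loss of generality $\delta\le\frac1{100}$. The constants $\eps$ and $A$ are arbitrarily small and arbitrarily large, respectively, and may change from line to line. Implied constants may depend on $E,\delta,\eps$ and $A$. We write
\[
I=NE,\qquad P_j=\sum_{p\in I}a_j(p)\log p,\qquad \Sigma=\sum_{|r_j-R|\le H}\epsilon_jP_j.
\]

\section{Kuznetsov Trace Formula}\label{sec:KTF}

Let $\omega_j=2/L(1,\sym^2f_j)$, so that $r_j^{-\eps}\ll\omega_j\ll r_j^\eps$ by \cite{Iwa,HL}, and let $\eta_r(n)=\sum_{ad=n}(a/d)^{ir}$.

\begin{theorem}[Kuznetsov; see {\cite[Theorems 2.2 and 2.4]{Mot}}]\label{thm:KTF}
Let $h$ be even, holomorphic and rapidly decreasing in $|\Im r|\le1$, and put $a_j(-n)=\epsilon_ja_j(n)$. For $m,n\ge1$ and either sign,
\begin{multline*}
\sum_j\omega_jh(r_j)a_j(m)a_j(\pm n)+\frac1\pi\int_\RR\frac{\eta_r(m)\eta_r(n)}{|\zeta(1+2ir)|^2}h(r)\,dr\\
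=\frac{\one_{m=\pm n}}{\pi^2}\int_\RR r\tanh(\pi r)h(r)\,dr+\sum_{c\ge1}\frac{S(m,\pm n;c)}c\,h^\pm\Bigl(\frac{4\pi\sqrt{mn}}c\Bigr),
\end{multline*}
where
\[
h^+(x)=\frac{2i}\pi\int_\RR\frac{J_{2ir}(x)}{\cosh\pi r}\,rh(r)\,dr,\qquad
h^-(x)=\frac4{\pi^2}\int_\RR K_{2ir}(x)\sinh(\pi r)\,rh(r)\,dr.
\]
\end{theorem}

We also need Weyl's law \cite[Theorem 2]{Ris}: for a certain constant $c_0$,
\begin{equation}\label{e:weyl}
\#\{j:r_j\le Y\}=\frac{Y^2}{12}-\frac2\pi Y\log Y+c_0Y+O\Bigl(\frac Y{\log Y}\Bigr).
\end{equation}
In particular, $[Y,Y+1]$ contains $O(Y)$ of the $r_j$.

\subsection{The test function}
Fix a real even $g\in C_c^\infty((-1,1))$ with $g(0)=1$, and define
\[
W(r)=\frac1\pi\int_\RR g(v)e^{-2irv}\,dv,\qquad F_u(r)=W(r-u)+W(r+u),\qquad F=\int_{R-H}^{R+H}F_u\,du.
\]
These functions are entire and decay rapidly in horizontal strips. Since $\int_\RR W=1$, we have
\begin{equation}\label{e:Fapprox}
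F(r)-\one_{[R-H,R+H]}(r)\ll\sum_\pm\bigl(1+|r-(R\pm H)|\bigr)^{-A}\qquad(r\ge0).
\end{equation}

\begin{lemma}\label{lem:kernel}
For $x>0$ we have $F_u^-(x)=\frac{2x}\pi\bigl(\kappa_u(x)+\kappa_{-u}(x)\bigr)$, where
\[
\kappa_u(x)=\frac1{2\pi}\int_\RR g(v)\cosh v\;e^{i(x\sinh v-2uv)}\,dv.
\]
If $R/2\le u\le3R/2$, then $\kappa_{-u}(x)\ll(x+R)^{-A}$, and the same bound holds for $\kappa_u(x)$ unless $R/2\le x\le4R$.
\end{lemma}

\begin{proof}
By \cite[10.32.7]{DLMF}, $K_{2ir}(x)\sinh\pi r=\int_0^\infty\sin(x\sinh v)\sin(2rv)\,dv$. One integration by parts shows that the truncations of this integral are $O_x(1+|r|)$, so we may integrate over $r$ first. As $\int_\RR F_u(r)\cos(2rv)\,dr=2g(v)\cos 2uv$, this gives
\[
F_u^-(x)=-\frac4{\pi^2}\int_0^\infty\sin(x\sinh v)\,\frac d{dv}\bigl(g(v)\cos2uv\bigr)\,dv.
\]
Integrating by parts yields the identity. In the ranges stated, the derivative of the phase has size $\gg x+R$ on $[-1,1]$, and the bounds follow by repeated integration by parts.
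\end{proof}

\begin{lemma}\label{lem:mellin}
We have $F^-(x)=\frac1\pi\int_\RR\widetilde F(t)x^{-1-2it}\,dt$, where
\[
\widetilde F(t)\ll\min\{RH,\,R^2/|t|\}\log(2H)\quad(|t|\le4R),\qquad \widetilde F(t)\ll|t|^{-A}\quad(|t|\ge4R).
\]
\end{lemma}

\begin{proof}
Take $\widetilde F(t)=\int_0^\infty F^-(x)x^{2it}\,dx$ and apply Mellin inversion. For the bounds we may assume that $t>0$. The Mellin transform of the $K$-Bessel function gives
\[
\widetilde F(t)=\frac{4^{1+it}}{\pi^2}\int_0^\infty rF(r)\gamma_t(r)\,dr,\qquad
\gamma_t(r)=\sinh(\pi r)\Gamma(\tfrac12+it+ir)\Gamma(\tfrac12+it-ir).
\]
From $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ we get $\gamma_t(r)\ll\min\{1,e^{-\pi(t-r)}\}$. With \eqref{e:Fapprox}, this proves the bound $O(RH)$ and the decay for $t\ge4R$.

Let $t\le4R$. We may restrict to $R/4\le r\le2R$, and the part with $r\le t+1$ is $O(R)$. For $r\ge t+1$, Stirling's formula gives $\gamma_t(r)=\pi e^{i\Psi(r)}+O(1/(r-t))$, where $\Psi'(r)=\log\frac{r+t}{r-t}$ is monotonic and at least $t/R$. The error contributes $O(R\log2H)$, because $F\ll1$ and $\int|F|\ll H$. The function $rF(r)$ has supremum and total variation $O(R)$, so the main term contributes $O(R^2/t)$ by the first derivative test.
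\end{proof}

\subsection{Applying the trace formula}
Fix a smooth $\psi\ge0$ supported in $[\frac12,2]$ such that $\sum_B\psi(x/B)=1$ for $x\ge1$. Here and below, $B$ runs over $1,2,4,\ldots$. Put
\[
Z_j(B)=\sum_{b\ge1}\psi(b/B)\frac{a_j(b^2)}b.
\]
Recall that $\sum_ba_j(b^2)b^{-s}=L(s,\sym^2f_j)/\zeta(2s)$. The convexity bound, which is unconditional by \cite{Li}, reads $L(s,\sym^2f_j)\ll|s|^{O(1)}r_j^{1-\Re s+\eps}$ for $\frac12\le\Re s\le1$. Mellin inversion and a contour shift therefore give
\begin{equation}\label{e:Zpoint}
Z_j(B)\ll r_j^\eps\min\{1,(r_j/B)^{1/2}\},\qquad \frac{\zeta(2)}2\,\omega_j\sum_BZ_j(B)=1.
\end{equation}
Given $B_0\le R^{1/6}$, let $Z_j^\flat=\sum_{B>B_0}Z_j(B)$. Then
\begin{equation}\label{e:split}
\Sigma=\Sigma_1+\frac{\zeta(2)}2(\Sigma_0+\Sigma_2),
\end{equation}
where
\begin{gather*}
\Sigma_0=\sum_j\omega_jF(r_j)\epsilon_jP_j\sum_{B\le B_0}Z_j(B),\\
\Sigma_1=\sum_j\bigl(\one_{|r_j-R|\le H}-F(r_j)\bigr)\epsilon_jP_j,\qquad
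\Sigma_2=\sum_j\omega_jF(r_j)\epsilon_jP_jZ_j^\flat.
\end{gather*}
By \eqref{e:Fapprox} and the trivial bound $|a_j(p)|\le2\sqrt p$, the forms with $r_j\notin[R/4,2R]$ contribute $O(1)$ to $\Sigma_1$ and $\Sigma_2$. We ignore them from now on.

Let $\cC(B)=[B/C_0,C_0B]$, where $C_0$ is sufficiently large in terms of $E$. Write $\fr_k(b)$ for the Ramanujan sum, $\tau(\chi)$ for the Gauss sum, and $\sum^*$ for a sum over primitive characters. For primitive $\chi\bmod q$, define the measure
\[
d\vartheta_\chi(y)=\sum_p\chi(p)\log p\;\delta_p-\one_{q=1}\,dy.
\]

\begin{lemma}\label{lem:geometric}
We have $\Sigma_0=\cM+\sum_{B\le B_0}\cE(B)+O(R^2H/\log R)$, where
\begin{align*}
\cM&=\sum_{B\le B_0}\sum_b\frac{\psi(b/B)}b\sum_{c\in\cC(B)}\frac{\mu(c)\fr_c(b)}{c\,\phi(c)}\int_IF^-\Bigl(\frac{4\pi b\sqrt y}c\Bigr)dy,\\
\cE(B)&=\sum_b\frac{\psi(b/B)}b\sum_{\substack{qk\in\cC(B)\\(q,k)=1}}\frac{\mu(k)\fr_k(b)}{qk\,\phi(qk)}\sumst_{\chi\bmod q}\tau(\bar\chi)^2\bar\chi(k)^2\chi(-b^2)\int_IF^-\Bigl(\frac{4\pi b\sqrt y}{qk}\Bigr)d\vartheta_\chi(y).
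\end{align*}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:KTF} with the minus sign, $m=b^2$ and $n=p$. For $R/4\le|r|\le2R$ we have $1/\zeta(1+2ir)\ll\log R$, and the Vinogradov--Korobov zero-free region gives $\sum_{p\in I}p^{ir}\log p\ll R^2(\log R)^{-A}$. Since $\sum_{b\le2B_0}|\eta_r(b^2)|/b\ll\log^3R$, the continuous spectrum is absorbed by the error term. The moduli $c\notin\cC(B)$ are negligible by Lemma~\ref{lem:kernel} and Weil's bound.

For the other moduli we have $p\nmid c$, so orthogonality gives
\[
S(b^2,-p;c)=\frac1{\phi(c)}\sum_{\chi'\bmod c}\chi'(-p)\,\tau(\bar\chi')\sum_{d\bmod c}\bar\chi'(d)e^{2\pi ib^2d/c}.
\]
Suppose that $\chi'$ is induced by the primitive character $\chi\bmod q$, and write $c=qk$. Then $\tau(\bar\chi')=\mu(k)\bar\chi(k)\tau(\bar\chi)$, which vanishes unless $k$ is squarefree and coprime to $q$. In that case the sum over $d$ equals $\bar\chi(k)\chi(b^2)\tau(\bar\chi)\fr_k(b)$. Separating off the measure $dy$ when $q=1$ gives the result.
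\end{proof}

\section{Spectral Averaging}\label{sec:spectral}

This section bounds $\Sigma_1$ and $\Sigma_2$. A \emph{window of length $G$}, where $1\le G\le R^{1/5}$, will mean a set $\cW=\{j:Y\le r_j\le Y+G\}$ with $Y\asymp R$. For any such window and any complex numbers $x_n$, we have
\begin{align}
\sum_{j\in\cW}\Bigl|\sum_{n\le M}x_na_j(n)\Bigr|^2&\ll(RM)^\eps(RG+M)\|x\|_2^2,\label{e:LS}\\
\sum_{j\in\cW}\Bigl|\sum_{n\le M}x_na_j(n^2)\Bigr|^2&\ll R^\eps\bigl(G(R+M)+M(R+M)^{1/2}\bigr)\|x\|_2^2\qquad(M\le Y^2),\label{e:Young}\\
\sum_{j\in\cW}\Bigl|\sum_{n\le M}x_na_j(n^2)\Bigr|^2&\ll(RM)^\eps\bigl(M+G^{3/2}R^{5/2}M^{1/2}\bigr)\|x\|_2^2.\label{e:DK}
\end{align}
The first is the spectral large sieve of Iwaniec and Jutila, the second is the main theorem of Young \cite{You}, and the third comes from the duality method of Duke and Kowalski \cite{DK}. All three are stated in \cite[\S1]{You}.

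We call $\sum_{n\le M}x_na_j(n)$, with $x_n$ independent of $j$, a \emph{Hecke polynomial} of length $M$ and norm $\|x\|_2$. Thus $Z_j(B)$ has length $4B^2$ and norm $O(B^{-1/2})$, and it is supported on squares.

\begin{lemma}\label{lem:product}
The product of Hecke polynomials with lengths $M,M'$ and coefficients $x,x'$ is a Hecke polynomial of length $MM'$ and norm $\ll(MM')^\eps\|x\|_2\|x'\|_2$. If both factors are supported on squares, then so is the product.
\end{lemma}

\begin{proof}
By the Hecke relations, the product has coefficients $z_n=\sum_{mm'=n}\sum_dx_{dm}x'_{dm'}$. This proves the last claim. With $\sigma_0$ the divisor function, Cauchy--Schwarz gives
\[
\sum_n|z_n|^2\le\max_{n\le MM'}\sigma_0(n)\cdot\sum_m\sigma_0(m)|x_m|^2\cdot\sum_m\sigma_0(m)|x'_m|^2.\qedhere
\]
\end{proof}

Say that a pair of sequences $(U_j,V_j)$ has \emph{type $M$}, where $R^{2/3}\le M\le R$, if $U_j$ is a Hecke polynomial of length $O(M)$ and norm $O(R^\eps)$, and
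\begin{equation}\label{e:V}
\sum_{j\in\cW}|V_j|^2\ll R^\eps(RG+R^2/M)
\end{equation}
for every $G$ and every window $\cW$ of length $G$.

\begin{lemma}\label{lem:vaughan}
There is a probability measure $\lambda$ on the set of such pairs, of varying types, for which
\[
|P_j|\ll R^{1+\eps}\int|U_jV_j|\,d\lambda(U,V)\qquad(r_j\asymp R).
\]
\end{lemma}

\begin{proof}
Choose a smooth $\Phi$ that equals $1$ on $I$, vanishes at distance more than $R$ from $I$, and satisfies $\Phi^{(k)}\ll_kR^{-k}$. Then $P_j-\sum_n\Lambda(n)a_j(n)\Phi(n)$ is a Hecke polynomial of length $O(R^2)$ with $O(R)$ nonzero coefficients, each $O(\log R)$. Write it as $RV_j$. By \eqref{e:LS}, the pair $(1,V_j)$ has type $R$.

Let $D=R^{2/3}$. On integers greater than $D$, Vaughan's identity reads
\[
\Lambda=\mu_{\le D}*\log{}-(\mu_{\le D}*\Lambda_{\le D})*1+\mu_{>D}*(\Lambda_{>D}*1).
\]
In the first term we write $\log n=\log mn-\log m$. In the second we split the support of $\mu_{\le D}*\Lambda_{\le D}$ at $D$, noting that $R^2/D^2=D$. After a dyadic subdivision, $\sum_n\Lambda(n)a_j(n)\Phi(n)$ becomes a sum of $O(\log R)$ expressions
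\[
\sum_{m,n}\alpha_m\beta_na_j(mn)\Phi_1(mn),\qquad\Phi_1\in\{\Phi,\Phi\log\},\quad\alpha_m,\beta_n\ll R^\eps.
\]
In each of them, either
\begin{enumerate}
\item[(I)] $\alpha$ is supported on $m\le D$, and $\beta_n=1$ for all $n$; or
\item[(II)] $\alpha$ and $\beta$ are supported on $m\ll M$ and $n\ll R^2/M$, for some $M\in[D,R]$.
\end{enumerate}
Since $a_j(mn)=\sum_{d\mid(m,n)}\mu(d)a_j(m/d)a_j(n/d)$, such an expression equals
\[
\sum_{d\ll R}\frac{\mu(d)}{2\pi i}\int_{(1/2)}\frac{\widetilde\Phi_1(s)}{d^{2s}}\,U_jV_j\,ds,\qquad
U_j=\sum_m\frac{\alpha_{dm}a_j(m)}{m^s},\quad V_j=\sum_n\frac{\beta_{dn}a_j(n)}{n^s}.
\]
In case (I) we have moved the contour from $\Re s=2$, and $V_j$ means $L(s,f_j)$. On $\Re s=\frac12$ the Mellin transform satisfies $\widetilde\Phi_1(s)\ll R(\log R)|s|^{-1}(1+|s|/R)^{-A}$. Hence the sum and integral have total mass $O(R^{1+\eps})$. The part with $|s|>R^{1+\eps}$ is $O(1)$, and is covered by the pair $(1,1)$.

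In case (II) the pair has type $M$, by \eqref{e:LS}. In case (I), $L(s,f_j)$ has analytic conductor $O(R^{2+\eps})$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK}, with its weight written as a Mellin integral, bounds $|L(s,f_j)|$ up to a negligible error by an average, independent of $j$, of absolute values of Hecke polynomials of length $R^{1+\eps}$ and norm $O(R^\eps)$. So \eqref{e:LS} shows that the pair has type $R$.
\end{proof}

\begin{proposition}\label{prop:cutoff}
We have $\Sigma_1\ll R^{13/6+\eps}$.
\end{proposition}

\begin{proof}
On a window of length $1$, every pair in Lemma~\ref{lem:vaughan} satisfies $\sum|U_j|^2\ll R^{1+\eps}$ and $\sum|V_j|^2\ll R^{4/3+\eps}$. Hence $\sum|P_j|\ll R^{13/6+\eps}$ on such a window. Now use \eqref{e:Fapprox}.
\end{proof}

\begin{lemma}\label{lem:Zmoments}
Let $\cW$ be a window of length $G$, and let $R^{1/7}\le B\le R^{10}$.
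\begin{enumerate}
\item[(a)] There are $O(R^{1/4})$ indices $j\in\cW$ with $|Z_j(B)|>R^{-1/400}$.
\item[(b)] If $B\ge R^{1/3}$, then $\sum_{j\in\cW}|Z_j(B)|^4\ll R^{1/2+\eps}G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product}, for fixed $\ell$ we can write $Z_j(B)^\ell=\sum_{n\le(2B)^\ell}x_na_j(n^2)$ with $\|x\|_2^2\ll R^\eps B^{-\ell}$. For $\ell=42$ we have $(2B)^\ell\ge R^6\ge G^3R^5$. Then \eqref{e:DK} gives $\sum_{j\in\cW}|Z_j(B)|^{84}\ll R^\eps$, which implies (a).

For (b), suppose first that $B\le R^{1/2}$. Taking $\ell=2$ and using \eqref{e:Young}, we get the bound $R^\eps(RG/B^2+R^{1/2})$. If $R^{1/2}<B\le R^{3/2}$, we use \eqref{e:Young} with $\ell=1$, together with the estimate $|Z_j(B)|^2\ll R^{1+\eps}/(R+B)$ from \eqref{e:Zpoint}. This gives $R^\eps(RG/B+R^{1/2})$. If $B>R^{3/2}$, then \eqref{e:Zpoint} alone gives $R^\eps G$.
\end{proof}

\begin{proposition}\label{prop:weights}
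If $H\ge R^{1/6+\delta}$ and $B_0=R^{1/6-\delta/2}$, then $\Sigma_2\ll R^{2-\delta/5}H$.
\end{proposition}

\begin{proof}
Cover $[R/4,2R]$ by consecutive windows of length $G=R^{1/6+\delta}$. The suprema of $|F|$ on these windows have sum $O(H/G)$, and the terms with $B>R^{10}$ are negligible by \eqref{e:Zpoint}. It is therefore enough to show, for each window $\cW$ and each $Z_j=Z_j(B)$ with $B_0<B\le R^{10}$, that
\[
\sum_{j\in\cW}|P_jZ_j|\ll R^{2-\delta/4+\eps}G.
\]
By \eqref{e:LS} we have $\sum_{j\in\cW}|P_j|^2\ll R^{4+\eps}$. So the indices in Lemma~\ref{lem:Zmoments}(a) contribute $O(R^{2+1/8+\eps})$, which is acceptable. Let $S$ be the sum of $|U_jV_jZ_j|$ over the other $j\in\cW$, for a pair of type $M$. By Lemma~\ref{lem:vaughan} it suffices to prove that $S\ll R^{1-\delta/4+\eps}G$.

If $M\ge R/G$, then $\sum|U_j|^2$ and $\sum|V_j|^2$ are both $O(R^{1+\eps}G)$. The claim follows, since $|Z_j|\le R^{-1/400}\le R^{-\delta/4}$.

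Now let $M<R/G$, so that $\sum|V_j|^2\ll R^{2+\eps}/M$. If $B\le R^{1/3}$, we apply Lemma~\ref{lem:product} and \eqref{e:LS} to $U_jZ_j$, obtaining
\[
S^2\ll\frac{R^{2+\eps}}M\cdot\frac{RG+MB^2}B\ll R^\eps\Bigl(\frac{R^{7/3}G}{B_0}+R^{7/3}\Bigr)\ll R^{2-\delta/2+\eps}G^2.
\]
If $B>R^{1/3}$, we apply them to $U_j^2$ instead. As $RG\le M^2$, this gives $\sum|U_j|^4\ll R^\eps M^2$. H\"older's inequality and Lemma~\ref{lem:Zmoments}(b) then yield
\[
S\ll R^\eps(R^2/M)^{1/2}(M^2)^{1/4}(R^{1/2}G)^{1/4}=R^{1-3\delta/4+\eps}G.\qedhere
\]
\end{proof}

\section{Character Sums over Primes}\label{sec:characters}

We turn to $\cE(B)$. Lemma~\ref{lem:mellin} separates the variables $b$ and $y$, and gives
\begin{equation}\label{e:Ebound}
\cE(B)\ll1+\sum_{qk\le C_0B}\frac q{\phi(q)\phi(k)}\sumst_{\chi\bmod q}\int_{-4R}^{4R}\bigl|\widetilde F(t)D_k(\chi,t)\Theta(\chi,t)\bigr|\,dt,
\end{equation}
where
\[
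D_k(\chi,t)=\sum_b\frac{\psi(b/B)\fr_k(b)\chi(b)^2}{b^{2+2it}},\qquad\Theta(\chi,t)=\int_Iy^{-1/2-it}\,d\vartheta_\chi(y).
\]

We recall three facts about the nontrivial zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$. The first is the explicit formula \cite[\S5.9]{IK}: for primitive $\chi\bmod q$ and $2\le U\le y$,
\begin{equation}\label{e:explicit}
\sum_{n\le y}\Lambda(n)\chi(n)=\one_{q=1}\,y-\sum_{|\gamma|\le U}\frac{y^\rho-1}\rho+O\Bigl(\frac yU\log^2qy\Bigr).
\end{equation}
Next, for $0\le v\le\frac12$ let $N^*(v,Q,U)$ count the zeros with $\beta\ge1-v$ and $|\gamma|\le U$, over all primitive characters of modulus at most $Q$. The density theorems of Montgomery \cite[Theorem 12.2]{Mon} and Huxley \cite{Hux} give
\begin{equation}\label{e:density}
N^*(v,Q,U)\ll(Q^2U)^{\alpha(v)}\cdot\begin{cases}(\log QU)^{14}&\text{if }v\le\frac16,\\(QU)^\eps&\text{if }v>\frac16,\end{cases}
\qquad\alpha(v)=\min\Bigl\{\frac{12v}5,\frac{3v}{1+v}\Bigr\}.
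\end{equation}
(For $v\le\frac16$ we have used Montgomery's exponent $2v/(1-v)\le12v/5$.) Finally, by the Vinogradov--Korobov region and Siegel's theorem, for large $R$ we have
\begin{equation}\label{e:zerofree}
\beta<1-(\log R)^{-3/4}\qquad\text{if }q\le(\log R)^A\text{ and }|\gamma|\le R^3.
\end{equation}

Let $q\le R$ and $|t|\le4R$. The function $y^{-1/2-it}$ has total variation $O(1)$ on $I$, and including the higher prime powers changes $\Theta$ by $O(1)$. So \eqref{e:explicit} with $U=y_1N$ and partial summation give
\begin{equation}\label{e:Theta}
\Theta(\chi,t)\ll\log^2R+\sum_{\beta>1/2,\ |\gamma|\le R^3}\frac{R^{2\beta-1}}{1+|\gamma-t|}.
\end{equation}
The zeros with $\beta\le\frac12$ have been absorbed into the first term, as there are $O(\log R)$ ordinates in each unit interval.

\begin{proposition}\label{prop:characters}
If $H\ge R^{1/6+\delta}$ and $B\le R^{1/6-\delta/2}$, then $\cE(B)\ll R^2H(\log R)^{-A}$.
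\end{proposition}

\begin{proof}
Put $T=R^{5/6-\delta}$ and $\fm(t)=\min\{1,T/|t|\}$. Since $T\ge R/H$, we have $\widetilde F(t)\ll RH\fm(t)\log R$. From $\fr_k(b)=\sum_{d\mid(k,b)}d\mu(k/d)$ we get
\[
|D_k(\chi,t)|\le\frac1B\sum_{d\mid k}|D(\chi,t;B/d)|,\qquad D(\chi,t;L)=\sum_n\psi(n/L)\frac{L\,\chi(n)^2}{n^{2+2it}}\ll1.
\]
Split the sum over $q$ in \eqref{e:Ebound} into ranges $Q\le q<2Q$ with $Q\le C_0B/k$. Then $1/B\ll1/(kQ)$ and $L=B/d\gg Q$. As $\sum_k\sigma_0(k)/(k\phi(k))$ converges, it suffices to prove that
\begin{equation}\label{e:goal}
\frac1Q\bigl\langle|D\Theta|\bigr\rangle\ll R(\log R)^{-A},\qquad\text{where}\quad
\langle f\rangle=\sum_{Q\le q<2Q}\ \sumst_{\chi\bmod q}\int_{-4R}^{4R}f(\chi,t)\,\fm(t)\,dt,
\end{equation}
for $D=D(\chi,t;L)$ with $1\le Q\ll L\le R^{1/6-\delta/2}$.

The term $\log^2R$ in \eqref{e:Theta} contributes $\ll QT\log^3R\ll R^{1-\delta}$. We sort the zeros into strips of width at most $1/\log R$. It is then enough to show, uniformly for $0\le v\le\frac12$, that
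\[
J_v:=\frac{R^{-2v}}Q\bigl\langle|D|\,\Omega_v\bigr\rangle\ll(\log R)^{-A},\qquad
\Omega_v(\chi,t)=\sum_{\beta\ge1-v,\ |\gamma|\le R^3}\frac1{1+|\gamma-t|}.
\]
Note that $\Omega_v\ll\log^2R$. Treating $|t|\ge|\gamma|/2$ and $|t|<|\gamma|/2$ separately, we find that $\int_{-4R}^{4R}\fm(t)(1+|\gamma-t|)^{-1}dt\ll\fm(\gamma)\log R$. Write $\alpha=\alpha(v)\le1$. By \eqref{e:density},
\begin{equation}\label{e:Omega}
\langle\Omega_v\rangle\ll\log^2R\max_{T\le U\le R^3}\frac TUN^*(v,2Q,U)\ll(Q^2T)^\alpha\cdot\begin{cases}\log^{16}R&\text{if }v\le\frac16,\\R^\eps&\text{if }v>\frac16.\end{cases}
\end{equation}
Also $T^\alpha R^{-2v}\le R^{-\delta\alpha}$, because $\alpha\le12v/5$.

Suppose that $v\le\frac16$. Then $\alpha=12v/5\le\frac25$, and $D\ll1$ gives $J_v\ll Q^{-1/5}R^{-12\delta v/5}\log^{16}R$. This suffices if $Q$ exceeds a large power of $\log R$. For smaller $Q$ it also suffices, since by \eqref{e:zerofree} we have $J_v=0$ unless $v>(\log R)^{-3/4}$.

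Suppose that $v>\frac16$, so that $\alpha>\frac25$. If $Q\le R^{\delta/5}$, then $D\ll1$ gives $J_v\ll R^{-\delta/5+\eps}$. For larger $Q$ we need cancellation in $D$. Let $\ell$ be the integer with $Q^{\ell-2}<T\le Q^{\ell-1}$. Then $\ell\ll1$, and $\ell\ge7$ because $Q^5<T$. The Dirichlet polynomial $D^\ell$ has length $O(L^\ell)$ and coefficients $O(R^\eps L^{-\ell})$, and the map $\chi\mapsto\chi^2$ on characters modulo $q$ is $O(q^\eps)$-to-one. We apply the mean value theorem \cite[Theorem 6.4]{Mon},
\begin{equation}\label{e:MVT}
\sum_{\chi\bmod q}\int_{-U}^U\Bigl|\sum_{n\le M}x_n\chi(n)n^{-it}\Bigr|^2dt\ll(qU+M)\|x\|_2^2,
\end{equation}
for each $q$ and dyadic $U\ge T$. As $L^\ell\gg Q^\ell\ge QT$, we obtain
\[
\bigl\langle|D|^{2\ell}\bigr\rangle\ll R^\eps Q\,(QT+L^\ell)L^{-\ell}\ll R^\eps Q.
\]
By H\"older's inequality, \eqref{e:Omega} and $Q^2T>Q^\ell$,
\[
J_v\ll R^{-2v+\eps}Q^{-1+\frac1{2\ell}}(Q^2T)^{\alpha(1-\frac1{2\ell})}\le Q^{\frac{3\alpha}2-\frac{13}{14}}T^\alpha R^{-2v+\eps}.
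\]
If the exponent of $Q$ is not positive, this is $O(R^{-2\delta/5+\eps})$. Otherwise we use $Q\le R^{1/6}$ and $T\le R^{5/6}$. Apart from $\eps$, the resulting exponent of $R$ is
\[
\frac{13\alpha}{12}-2v-\frac{13}{84}\le\frac{107}{21}-\frac{13}{4(1+v)}-2(1+v)\le\frac{107}{21}-\sqrt{26}<0,
\]
by $\alpha\le3v/(1+v)$ and the arithmetic--geometric mean inequality. This proves \eqref{e:goal}.
\end{proof}

\section{Airy Transition}\label{sec:airy}

It remains to evaluate $\cM$. Write $z_u(x)=(x-2u)(2/x)^{1/3}$.

\begin{lemma}\label{lem:airy}
For $R/2\le u\le3R/2$ and $x_1,x_2\asymp R$,
\[
\int_{x_1}^{x_2}xF_u^-(x)\,dx=\frac{8u^2}\pi\Bigl(\Ai_1\bigl(z_u(x_1)\bigr)-\Ai_1\bigl(z_u(x_2)\bigr)+O(R^{-1/8})\Bigr).
\]
\end{lemma}

\begin{proof}
Let $x\asymp R$. By the Dirichlet integral and the formula $\Ai(z)=\frac1\pi\int_0^\infty\cos(zs+s^3/3)\,ds$,
\begin{align*}
k(x):=\int_x^\infty\kappa_u(x')\,dx'&=\frac12-\frac1\pi\int_0^\infty g(v)\coth v\,\sin(x\sinh v-2uv)\,dv,\\
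\Ai_1\bigl(z_u(x)\bigr)&=\frac12-\frac1\pi\int_0^\infty\sin\Bigl((x-2u)v+\frac{xv^3}6\Bigr)\frac{dv}v.
\end{align*}
For $v\le R^{-1/4}$ the phases differ by $O(Rv^5)$ and the amplitudes by $O(v)$, so these parts of the integrals differ by $O(R^{-1/4})$. On $[V,2V]$ both phases have second derivative $\gg RV$, so both integrals over this range are $O((RV^3)^{-1/2})$. Summing over dyadic $V\ge R^{-1/4}$ gives
\begin{equation}\label{e:kAiry}
k(x)=\Ai_1\bigl(z_u(x)\bigr)+O(R^{-1/8}).
\end{equation}

By Lemma~\ref{lem:kernel}, the integral in the statement is $\frac2\pi\int_{x_1}^{x_2}x^2\kappa_u(x)\,dx+O(1)$. In view of \eqref{e:kAiry}, we need only justify replacing $x^2$ by $4u^2$. Since $\Ai_1(z)=\one_{z<0}+O((1+|z|)^{-3/4})$ by \cite[\S9.10(ii)]{DLMF}, we have
\[
k_0(x):=k(x)-\one_{x<2u}\ll R^{-1/8}+\bigl(1+R^{-1/3}|x-2u|\bigr)^{-3/4}.
\]
The factor $x^2-4u^2$ vanishes at the jump of $k_0$, so
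\[
\int_{x_1}^{x_2}(x^2-4u^2)\kappa_u(x)\,dx=-\Bigl[(x^2-4u^2)k_0(x)\Bigr]_{x_1}^{x_2}+2\int_{x_1}^{x_2}xk_0(x)\,dx\ll R^{15/8}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
If $1\le H=o(R)$ and $B_0\to\infty$, then $\cM=2\pi^{-3}R^2H\bigl(\nu_\theta(E)+o(1)\bigr)$, where $\theta=w(2H/R^{1/3})$.
\end{proposition}

\begin{proof}
Substitute $x=4\pi b\sqrt y/c$, so that $dy=c^2x\,dx/(8\pi^2b^2)$, and put $x_i=4\pi b\sqrt{y_iN}/c$. Lemma~\ref{lem:airy} gives
\begin{equation}\label{e:M}
\cM=\frac1{\pi^3}\sum_{b,c}\lambda_{b,c}\,m(b,c)\int_{R-H}^{R+H}u^2\Bigl(\Ai_1\bigl(z_u(x_1)\bigr)-\Ai_1\bigl(z_u(x_2)\bigr)+O(R^{-1/8})\Bigr)du,
\end{equation}
where
\[
m(b,c)=\frac{c\,\mu(c)\fr_c(b)}{b^3\phi(c)},\qquad\lambda_{b,c}=\sum_{\substack{B\le B_0\\c\in\cC(B)}}\psi(b/B)\in[0,1].
\]
Note that $\lambda_{b,c}=0$ unless $b\asymp c$, and that $\lambda_{b,c}\to1$ for fixed $b,c$ with $c^2/b^2\in E$.

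Write $b=da$ and $c=dq$ with $(a,q)=1$. For squarefree $c$ we have $\fr_c(b)=\mu(q)\phi(d)$, and so in all cases
\[
m(da,dq)=\one_{(d,q)=1}\,\frac{\mu(d)}{d^2}\cdot\frac{\mu(q)^2q}{a^3\phi(q)}.
\]
Hence $\sum_{b\asymp c}|m(b,c)|<\infty$. Moreover, $\sum_{(d,q)=1}\mu(d)d^{-2}=q^2/(\zeta(2)\phi(q)\sigma(q))$ for squarefree $q$, so that
\begin{equation}\label{e:atoms}
\sum_{d\ge1}m(da,dq)=\nu(\{q^2/a^2\}).
\end{equation}

The function $\Ai_1$ is bounded and $u^2\sim R^2$, so by dominated convergence we may treat each pair $(b,c)$ separately. If $y_i\ne c^2/b^2$, then $z_u(x_i)$ tends to $\pm\infty$ uniformly in $u$, with the sign of $y_i-c^2/b^2$. If $y_i=c^2/b^2$, then $x_i=2R+O(1/R)$ and $z_u(x_i)=2(R-u)R^{-1/3}+O(R^{-4/3})$. As $\Ai$ is bounded, it follows that
\[
\frac1{2H}\int_{R-H}^{R+H}\Ai_1\bigl(z_u(x_i)\bigr)\,du=\one_{c^2/b^2>y_i}+\theta\,\one_{c^2/b^2=y_i}+o(1).
\]
Inserting this in \eqref{e:M} and using \eqref{e:atoms} completes the proof.
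\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B_0=R^{1/6-\delta/2}$. Propositions~\ref{prop:cutoff}, \ref{prop:weights} and \ref{prop:characters} show that
\begin{equation}\label{e:errors}
|\Sigma_1|+|\Sigma_2|+\sum_{B\le B_0}|\cE(B)|=o(R^2H).
\end{equation}
By \eqref{e:split}, Lemma~\ref{lem:geometric} and Proposition~\ref{prop:main}, the numerator in \eqref{e:main} is therefore
\[
\Sigma=\frac{R^2H}{6\pi}\bigl(\nu_\theta(E)+o(1)\bigr).
\]
By the prime number theorem and \eqref{e:weyl}, the denominator is asymptotic to $N|E|\cdot RH/3$ for all $1\le H\le R/2$. Since $R\sim2\pi\sqrt N$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:long}
The estimate \eqref{e:errors} also holds when $H=\xi R$ with $\xi\in(0,\frac12]$ fixed. Putting $u=sR$ in \eqref{e:M} and using dominated convergence, we find that $\nu_\theta(E)$ in \eqref{e:main} must then be replaced by
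\[
\frac1{2\xi}\int_{1-\xi}^{1+\xi}s^2\,\nu(s^{-2}E)\,ds.
\]
This tends to $0$ as $E$ shrinks around the point $1$, whereas $\nu_{1/2}(E)$ does not. So the condition $H=o(R)$ cannot be dropped.
\end{remark}

\section{Logarithmic Windows}\label{sec:log}

For Theorem~\ref{thm:log} we can no longer afford factors of $R^\eps$. We begin with a bound for $Z_j^\flat$ that has no such loss.

\begin{lemma}\label{lem:tail}
If $\cW$ is a window of length $1$ and $\frac12\le B_0\le R^{1/20}$, then
\[
\sum_{j\in\cW}\omega_j|Z_j^\flat|^2\ll R/B_0,\qquad\sum_{j\in\cW}\bigl(\omega_j+\omega_j^{-1}\bigr)\ll R.
\]
\end{lemma}

\begin{proof}
Let $\cW$ start at $Y$, and take $h(r)=e^{-(r-Y)^2}+e^{-(r+Y)^2}$. Move the integral defining $h^+$ to $\Im r=-\frac13$. The power series of $J_{2ir}$ and Stirling's formula then give $h^+(x)\ll R^{-1/6}x^{2/3}$ for $x\le R^{1/2}$. For $B\le R^{1/10}$, apply Theorem~\ref{thm:KTF} with the plus sign, drop the nonnegative contribution of the continuous spectrum, and use Weil's bound. This yields
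\[
\sum_{j\in\cW}\omega_j|Z_j(B)|^2\ll R/B+R^{-1/6}B^{7/3}\ll R/B.
\]
The same sum is $O(R^{9/10+\eps})$ for $R^{1/10}<B\le R^{3/2}$ by \eqref{e:Young}, and it is $O(R^{2+\eps}/B)$ for larger $B$ by \eqref{e:Zpoint}. The first claim follows from Minkowski's inequality. For the second, note that $Z_j(1)=1$, and that $Z_j^\flat=2/(\zeta(2)\omega_j)$ when $B_0=\frac12$.
\end{proof}

\begin{lemma}\label{lem:GRH}
If $r_j\asymp R$ and $L(s,f_j)$ satisfies GRH, then $P_j\ll R\log^2R$.
\end{lemma}

\begin{proof}
This is standard, but we check that the Ramanujan conjecture is not needed. Write $-\frac{L'}L(s,f_j)=\sum_n\Lambda_j(n)n^{-s}$, so that $|\Lambda_j(n)|\le2n^{7/64}\Lambda(n)$ by \cite{KS}. Apply Perron's formula with half-integral endpoints, truncated at a height about $R^{10}$, and move the contour to $\Re s=\frac14$. There are $O(\log R)$ zeros in each unit interval, so $\sum_{n\in I}\Lambda_j(n)\ll R\log^2R$.

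The terms $n=p^k$ with $k\ge3$ contribute $\ll R^{2/3+7/32+\eps}\ll R$. For the squares, $\Lambda_j(p^2)=(a_j(p)^2-2)\log p$. Since $-\frac{L'}L(s,f_j\times f_j)$ has nonnegative coefficients,
\[
\sum_{p\ll R}a_j(p)^2\log p\ll-R\,\frac{L'}L\Bigl(1+\frac1{\log R},f_j\times f_j\Bigr)\ll R\log R.
\]
The last step follows from the Hadamard factorization, in which every zero contributes with a negative sign.
\end{proof}

The deduction of \eqref{e:main} from \eqref{e:errors} used only that $1\le H=o(R)$ and $B_0\to\infty$. By Theorem~\ref{thm:main}, it therefore suffices to prove \eqref{e:errors} for $(\log R)^{4+\delta}\le H\le R^{1/2}$, with $B_0$ a suitable power of $\log R$.

\begin{proof}[Proof of Theorem~\ref{thm:log}\,\textup{(i)}]
Take $B_0=(\log R)^{4+\delta}$. By Lemmas~\ref{lem:tail} and \ref{lem:GRH} and Cauchy--Schwarz,
\[
\Sigma_1\ll R^2\log^2R,\qquad\Sigma_2\ll R^2HB_0^{-1/2}\log^2R=R^2H(\log R)^{-\delta/2}.
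\]
By \eqref{e:Theta} we have $\Theta(\chi,t)\ll\log^2R$. Also $\sum_{b\le2B}\fr_k(b)^2\le\sum_{b\le2B}(k,b)^2\le2B\sigma(k)$. For $U\ge R/H\ge B$, the case $q=1$ of \eqref{e:MVT} therefore gives $\int_{-U}^U|D_k(\chi,t)|\,dt\ll U\sigma(k)^{1/2}B^{-3/2}$. We insert these bounds and Lemma~\ref{lem:mellin} in \eqref{e:Ebound}, splitting the integral into $O(\log2H)$ dyadic ranges. The result is
\[
\cE(B)\ll R^2\log^2R\,\log^2(2H)\,B^{-3/2}\sum_k\frac{\sigma(k)^{1/2}}{\phi(k)}\Bigl(\frac Bk\Bigr)^2\ll B^{1/2}R^2\log^2R\,\log^2(2H).
\]
The sum over $B\le B_0$ is thus $\ll R^2(\log R)^{4+\delta/2}\log^2(2H)=o(R^2H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}\,\textup{(ii)}]
Let $X\le R<2X$ with $X$ a power of $2$. Put $\cL=\log X$, $H_0=\cL^{4+\delta}$ and $B_0=\cL^6$. We prove \eqref{e:errors} simultaneously for all $H\in[H_0,R^{1/2}]$, outside a set of $R$ of measure $O(X\cL^{-\delta/2})$.

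For these $R$, the interval $I$ lies in $J=[y_1X^2/50,\,y_2X^2]$. Let $P_j^*$ be the maximum of $|\sum_{p\in I'}a_j(p)\log p|$ over intervals $I'\subset J$. By \cite[Theorem 7.24]{IK},
\[
\sum_{r_j\le Y}\omega_j\Bigl|\sum_{n\le M}x_na_j(n)\Bigr|^2\ll(Y^2+M\log M)\|x\|_2^2.
\]
We use the argument of Rademacher and Menshov. The integers in $I'$ form a disjoint union of $O(\cL)$ dyadic blocks, and each integer in $J$ lies in $O(\cL)$ of the blocks that can occur. Since $\sum_{p\in J}\log^2p\ll X^2\cL$, it follows that
\begin{equation}\label{e:maximal}
\sum_{r_j\le5X}\omega_j(P_j^*)^2\ll X^4\cL^4.
\end{equation}

We first treat $\Sigma_1$. For integers $i\in[X/5,4X]$, let $s_i=\sum_{i\le r_j<i+1}P_j^*$. By Cauchy--Schwarz, Lemma~\ref{lem:tail} and \eqref{e:maximal}, we have $\sum_is_i^2\ll X^5\cL^4$. Put $\Delta=X^2\cL^{-\delta/4}$, and discard those $R$ for which $s_i>\Delta(H_0+|i-R|)$ for some $i$. They have measure at most
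\[
\sum_{i:\,s_i>\Delta H_0}\frac{2s_i}\Delta\le\frac2{\Delta^2H_0}\sum_is_i^2\ll X\cL^{-\delta/2}.
\]
For the other $R$ and all $H\ge H_0$, \eqref{e:Fapprox} gives $\Sigma_1\ll\Delta H=o(R^2H)$.

For the remaining terms we construct $e(u)\ge0$, independent of $R$ and $H$, such that
\begin{equation}\label{e:majorant}
|\Sigma_2|+\sum_{B\le B_0}|\cE(B)|\ll1+\int_{R-H}^{R+H}e(u)\,du,\qquad\int_{X/2}^{3X}e(u)\,du\ll X^3/\cL.
\end{equation}
This suffices: by the Hardy--Littlewood maximal inequality, the first integral is then $O(X^2H\cL^{-1/2})$ for all our $H$, outside a set of $R$ of measure $O(X\cL^{-1/2})$.

For $\Sigma_2$ we take the function $\sum_{X/4\le r_j\le4X}\omega_j|F_u(r_j)Z_j^\flat|P_j^*$. By \eqref{e:maximal} and Lemma~\ref{lem:tail}, its integral is $\ll(X^4\cL^4)^{1/2}(X^2/B_0)^{1/2}=X^3/\cL$.

The sums $\cE(B)$ have $\cL^{O(1)}$ terms in all, with bounded coefficients. So it is enough to show, for $b\asymp c$ and primitive $\chi$ of modulus $O(B_0)$, that
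\begin{equation}\label{e:lastgoal}
\int_{X/2}^{3X}\sup_{I'\subset J}\Bigl|\int_{I'}F_u^-\bigl(x(y)\bigr)\,d\vartheta_\chi(y)\Bigr|\,du\ll X^3\cL^{-A},\qquad x(y)=\frac{4\pi b\sqrt y}c\asymp X.
\end{equation}
Here we follow the usual treatment of primes in almost all short intervals. For $x\asymp X$, Lemma~\ref{lem:kernel} and the third derivative test give $F_u^-(x)\ll X^{2/3}$. Plancherel's theorem in the variable $\sinh v$ gives $\|\kappa_{\pm u}\|_2+\|\kappa_{\pm u}'\|_2\ll1$, so $F_u^-$ has total variation $O(X^{3/2})$ on this range. By \eqref{e:explicit} with $U=X^{8/5}$ and partial summation,
\[
\int_{I'}F_u^-\bigl(x(y)\bigr)\,d\vartheta_\chi(y)=\int_{I'}F_u^-\bigl(x(y)\bigr)f(y)\,dy+O(X^{19/10}\cL^2),\qquad f(y)=-\sum_{|\gamma|\le U}y^{\rho-1}.
\]
The error includes $O(X^{5/3})$ from the higher prime powers, and it is acceptable in \eqref{e:lastgoal}. Since $U^{12/5}=X^{4-4/25}$, the estimates \eqref{e:density} and \eqref{e:zerofree} give
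\[
\int_J|f(y)|^2dy\ll\sum_{\rho,\rho'}\frac{X^{2(\beta+\beta'-1)}}{1+|\gamma-\gamma'|}\ll X^2\cL^2\sum_{|\gamma|\le U}X^{-4(1-\beta)}\ll X^2\cL^{-A}.
\]

The integral operator with kernel $\kappa_u(x)$ is bounded on $L^2(\RR)$. Indeed, it consists of a Fourier transform, the substitution of $\sinh v$ for the frequency, multiplication by $g(v)\cosh v$, and a second Fourier transform. As $dy/dx\asymp X$, for each fixed $I'\subset J$ we obtain
\[
\int_\RR\Bigl|\int_{I'}F_u^-\bigl(x(y)\bigr)f(y)\,dy\Bigr|^2du\ll X^3\int_{I'}|f(y)|^2dy.
\]
At negligible cost we may take the endpoints of $I'$ in $X^{-10}\mathbb Z$. The decomposition into dyadic blocks used for \eqref{e:maximal} then gives
\[
\int_{X/2}^{3X}\sup_{I'\subset J}\Bigl|\int_{I'}F_u^-\bigl(x(y)\bigr)f(y)\,dy\Bigr|^2du\ll1+X^3\cL^2\int_J|f(y)|^2dy\ll X^5\cL^{-A}.
\]
Now \eqref{e:lastgoal} follows by Cauchy--Schwarz. This proves \eqref{e:majorant}, and with it the theorem.
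\end{proof}

{\footnotesize
\begin{thebibliography}{BKLMY26}

\bibitem[Alp26]{Alp}
L.~Alp\"oge, announcement of a Lean proof of the Riemann hypothesis and of GRH for Dirichlet $L$-functions, November 20, 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem[BBLLD26]{BBLLD}
J.~Bober, A.~R. Booker, M.~Lee, and D.~Lowry-Duda, \emph{Murmurations of modular forms in the weight aspect}, Algebra Number Theory \textbf{20} (2026), no.~2, 299--332.

\bibitem[BLL$^+$24]{BLLSZ}
A.~R. Booker, M.~Lee, D.~Lowry-Duda, A.~Seymour-Howell, and N.~Zubrilina, \emph{Murmurations of Maass forms}, arXiv:2409.00765, 2024.

\bibitem[BKLMY26]{BKLMY}
C.~Burrin, V.~Kuperberg, M.~Lee, C.~Mujdei, and H.-Y. Yang, \emph{Murmurations in the depth aspect}, arXiv:2603.25564, 2026.

\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[DK00]{DK}
W.~Duke and E.~Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.

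\bibitem[HLOP25]{HLOP}
Y.-H. He, K.-H. Lee, T.~Oliver, and A.~Pozdnyakov, \emph{Murmurations of elliptic curves}, Exp. Math. \textbf{34} (2025); arXiv:2204.10140.

\bibitem[HL94]{HL}
J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. (2) \textbf{140} (1994), 161--181.

\bibitem[Hux75]{Hux}
M.~N. Huxley, \emph{Large values of Dirichlet polynomials, III}, Acta Arith. \textbf{26} (1975), 435--444.

\bibitem[Iwa90]{Iwa}
H.~Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. \textbf{56} (1990), 65--82.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, 2004.

\bibitem[ILS00]{ILS}
H.~Iwaniec, W.~Luo, and P.~Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{91} (2000), 55--131.

\bibitem[KS03]{KS}
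H.~H. Kim and P.~Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix~2 to H.~H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[KM99]{KM}
E.~Kowalski and P.~Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), 503--542.

\bibitem[KL25]{KL}
C.~I. Kuan and D.~Lesesvre, \emph{Murmurations using Petersson trace formula}, arXiv:2507.11418, 2025.

\bibitem[Li10]{Li}
X.~Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010), no.~4, 727--755.

\bibitem[LD25]{LD}
D.~Lowry-Duda, \emph{On murmurations and trace formulas}, arXiv:2506.01640, 2025.

\bibitem[Mon71]{Mon}
H.~L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math., vol.~227, Springer, 1971.

\bibitem[Mot97]{Mot}
Y.~Motohashi, \emph{Spectral theory of the Riemann zeta-function}, Cambridge Tracts in Math., vol.~127, Cambridge University Press, 1997.

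\bibitem[Ris04]{Ris}
M.~S. Risager, \emph{Asymptotic densities of Maass newforms}, J. Number Theory \textbf{109} (2004), 96--119.

\bibitem[Sar23]{Sar}
P.~Sarnak, \emph{Letter to Drew Sutherland and Nina Zubrilina on murmurations and root numbers}, 2023.

\bibitem[Tom26]{Tom}
L.~Tomczak, \emph{Murmurations for $\mathrm{GL}_n$}, arXiv:2612.45439.

\bibitem[You23]{You}
M.~P. Young, \emph{On the spectral large sieve inequality for symmetric-squares}, Forum Math. \textbf{35} (2023); arXiv:2205.07754.

\bibitem[Zub25]{Zub}
N.~Zubrilina, \emph{Murmurations}, Invent. Math. (2025); arXiv:2310.07681.

\end{thebibliography}
}

\end{document}
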